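\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cs}{c_{\mathrm{s}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PN}{\mathcal{P}_{T^\perp}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ent}{\mathrm{ent}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title{The Sample Complexity of Spectral Compressed Sensing\\ via Structured Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the recovery of a mixture of $r$ multi-dimensional sinusoids, with frequencies off any grid, from a random subset of its $n$ time samples. The enhanced matrix completion (EMaC) program of Chen and Chi does this by minimizing the nuclear norm of a multi-fold Hankel matrix. It was known to succeed with $\mathcal{O}(r\log^2 n)$ samples under three incoherence conditions, and with $\mathcal{O}(r\log^4 n)$ samples under the first of them. We prove that $\mathcal{O}(r\log n)$ samples suffice under the first condition alone, for arbitrary amplitudes. This order is sharp: with a small multiple of $r\log n$ samples, EMaC fails with high probability on some incoherent signal. We also improve the guarantee for bounded noise, and show that a fixed nonuniform sampling law removes the need for incoherence at the cost of one logarithm per dimension. The upper bounds extend to general low-rank Hankel and Toeplitz matrices.
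\end{abstract}

\section{Introduction}

Signals in radar, spectroscopy and medical imaging are often well described by a few complex sinusoids, and each time sample is costly to acquire. When $r$ frequencies lie on the discrete Fourier grid, $\ell_1$ minimization recovers a signal of length $n$ from $\mathcal{O}(r\log n)$ random samples \cite{CRT}. Physical frequencies do not lie on a grid, however, and the resulting basis mismatch destroys sparsity \cite{Chi11}. One would like a convex program that attains the same sample size for continuous frequencies.

Chen and Chi \cite{CC13} proposed enhanced matrix completion (EMaC) for this task. It places the data in a multi-fold Hankel matrix of rank at most $r$ and fills in the missing entries by nuclear norm minimization. Their main theorem gives exact recovery from an order of
\begin{equation}\label{eq:old}
\max(\mu_1\cs,\mu_2,\mu_3\cs)\,r\log^2 n
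\end{equation}
random samples. Here $\cs$ reflects the shape of the Hankel matrix and $\mu_1$ measures how well the frequencies can be told apart. The further parameters $\mu_2,\mu_3$ are bounded there only by $\mu_1^2\cs^2r$. The journal version \cite{CC14} dispenses with them, but asks for $\mu_1\cs r\log^4 n$ samples.

In this paper we show that an order of
\[
\mu_1\cs\, r\log n
\]
samples is enough, with no change to the program or to the sampling model. We then prove a converse for bounded $\mu_1$ and $\cs$: below a constant multiple of $r\log n$, the worst-case success probability of EMaC tends to zero, even when $r$ is a fixed large constant. Our analysis has two further consequences. It reduces the noise amplification in the enhanced matrix from the $\mathcal{O}(n^2/m)$ of \cite{CC13}, where $m$ is the sample size, to $\mathcal{O}(n\log n)$. It also shows that if samples are drawn more densely near the boundary, then EMaC needs no incoherence or separation condition at all.

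\section{Connection to Prior Art}

Under a single incoherence condition, the best earlier guarantee for EMaC that we know of has order $r\log^4n$. It is due to Chen and Chi \cite{CC14}, and is still the bound quoted in recent work \cite{Wu26}. Ye et al.\ \cite{Ye17} proved it for general Hankel matrices under standard incoherence, and obtained $r\log^2n$ for wrap-around Hankel matrices, which correspond to on-grid frequencies. Among other methods, atomic norm minimization needs an order of $\max(r\log r\log n,\log^2n)$ samples for separated 1-D frequencies with random phases \cite{Tang13}. The guarantee for fast hard thresholding \cite{CWW19} is quadratic in $r$. With Gaussian measurements in place of time samples, $r\log^2n$ measurements suffice without any separation \cite{CQXY16}.

For unstructured $p\times p$ matrices, the golfing scheme of Gross \cite{Gross11} led to the bound $\mu rp\log^2p$ \cite{Chen15}, later refined to $\mu rp\log(2\mu r)\log p$ \cite{DC20}. The optimal order $\mu rp\log p$ was recently reached by Hariri \cite{Hariri26} and by Yan et al.\ \cite{Yan26}. These theorems require entries to be sampled individually. They do not cover the Hankel model, in which one sample reveals a whole skew diagonal and the entire mask is determined by $\mathcal{O}(r\log n)$ draws.

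Our upper bounds nevertheless rely on the method of Yan et al.\ \cite{Yan26}. The U-statistic certificate, its representation by independent batches, and the use of Rosenthal's inequality in a mixed row, column and entry norm are theirs. The choice of moment orders goes back to Cand\`es and Tao \cite{CT10}. We add two ingredients. First, the analyses in \cite{CC13,CC14} replace each sampled skew diagonal by its mean, and short skew diagonals then cost extra assumptions or extra logarithms. We keep the skew diagonal as it is. Second, we prove that the one-batch estimate \cite[Lemma~7]{Yan26} has a counterpart, with only a constant loss, when single entries are replaced by sets that meet each row and column at most once (Lemma~\ref{lem:batch}).

The converse combines the periodic examples of \cite{CRT} with a randomized form of Riesz product interpolation, a classical tool for Sidon sets \cite{Rudin}. The noise analysis refines the argument of Cand\`es and Plan \cite{CP10}. The incoherence-free result builds on Gross's treatment of bases with small spectral norm \cite{Gross11} and on variable-density sampling \cite{KW14}. Boundary-heavy sampling of Fourier-sparse signals is also used, with other reconstruction methods, in \cite{Avron19}.

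Section~\ref{sec:model} recalls the model and EMaC. Section~\ref{sec:main} states the results, Section~\ref{sec:struct} extends them to other structured matrices, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Model and Algorithm}\label{sec:model}

As in \cite{CC13}, we present the 2-D model. It contains the 1-D model as the case $n_2=1$. Higher dimensions are covered in Section~\ref{sec:struct}.

\subsection{2-D Frequency Model and Problem Setup}

Let $J=\{0,\dots,n_1-1\}\times\{0,\dots,n_2-1\}$ and $n=n_1n_2\ge2$. The data matrix $X=(x_a)_{a\in J}$ is given by
\begin{equation}\label{eq:model}
x_a=\sum_{s=1}^r d_s\exp\big(2\pi\mathrm{i}\langle a,f_s\rangle\big),
\end{equation}
with distinct frequencies $f_s\in[0,1)^2$ and nonzero amplitudes $d_s\in\mathbb{C}$. We observe $x_a$ for $a\in\Omega\subseteq J$, and write $\mathcal{P}_\Omega$ for the restriction to $\Omega$.

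The spectral, Frobenius, nuclear and Schatten-$q$ norms are denoted by $\|\cdot\|$, $\|\cdot\|_\F$, $\|\cdot\|_*$ and $\|\cdot\|_q$. For vectors, $\|\cdot\|$ is the Euclidean norm. We put $\langle B,C\rangle=\tr(B^*C)$. Logarithms are natural.

\subsection{Enhanced Matrix Completion (EMaC)}

Fix integers $1\le k_s\le n_s$ for $s=1,2$. The enhanced form of $X$ is the two-fold Hankel matrix
\[
(X_\e)_{ij}=x_{i+j},\qquad 0\le i_s<k_s,\quad 0\le j_s\le n_s-k_s .
\]
It has $p_1=k_1k_2$ rows and $p_2=(n_1-k_1+1)(n_2-k_2+1)$ columns. Put
\[
p=\min(p_1,p_2),\qquad \cs=n/p,\qquad w_s=\min(k_s,n_s-k_s+1).
\]
The balanced choice $k_s=\lceil n_s/2\rceil$ gives $\cs\le4$. By \eqref{eq:model},
\begin{equation}\label{eq:vand}
X_\e=\sqrt{p_1p_2}\;E_{\mathrm L}\,\mathrm{diag}(d_1,\dots,d_r)\,E_{\mathrm R},
\end{equation}
where $(E_{\mathrm L})_{is}=p_1^{-1/2}\exp(2\pi\mathrm{i}\langle i,f_s\rangle)$ and $(E_{\mathrm R})_{sj}=p_2^{-1/2}\exp(2\pi\mathrm{i}\langle j,f_s\rangle)$. The program of \cite{CC13} is
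\[
\text{(EMaC)}\qquad\min_{M\in\mathbb{C}^J}\|M_\e\|_*\quad\text{subject to}\quad\mathcal{P}_\Omega(M)=\mathcal{P}_\Omega(X).
\]

We call $\Omega_\e(a)=\{(i,j):i+j=a\}$ the skew diagonal of $a$, and put
\[
\omega_a=|\Omega_\e(a)|,\qquad \omega_{\max}=\max_a\omega_a,\qquad \Lambda=\sum_{a\in J}\frac1{\omega_a}.
\]
Here $\omega_a=\prod_s\min(a_s+1,w_s,n_s-a_s)$. Summing harmonic series, and using $2w_s\log w_s\le n_s\log n_s$ (by convexity, since $2w_s\le n_s+1$), we get
\begin{equation}\label{eq:Lambda}
\Lambda\le\prod_{s=1}^2\Big(\frac{n_s}{w_s}+2\log w_s\Big),\qquad
\Lambda\,\omega_{\max}\le n\log(en_1)\log(en_2).
\end{equation}

\subsection{Noisy Data}

If we observe $X^{\mathrm o}$ with $\|\mathcal{P}_\Omega(X^{\mathrm o}-X)\|_\F\le\delta$, the program becomes
\[
\text{(EMaC-Noisy)}\qquad\min_{M\in\mathbb{C}^J}\|M_\e\|_*\quad\text{subject to}\quad\|\mathcal{P}_\Omega(M-X^{\mathrm o})\|_\F\le\delta .
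\]

\section{Main Results}\label{sec:main}

Throughout, $0<\eta\le1/2$ is a failure probability and $c_1,c_2$ are absolute constants, which we have not optimized.

\subsection{Incoherence Measures}

\begin{definition}[Incoherence]
Suppose that $X_\e$ has rank $r$ and compact SVD $U\Sigma V^*$, and put $P=UU^*$ and $Q=VV^*$. Let $\mu_0$ and $\mu_1$ be the least numbers for which
\begin{gather}
\max\Big(\max_iP_{ii},\ \max_jQ_{jj}\Big)\le\frac{\mu_0\cs r}{n},\label{eq:mu0}\\
\min\big(\sigma_{\min}(E_{\mathrm L}^*E_{\mathrm L}),\ \sigma_{\min}(E_{\mathrm R}E_{\mathrm R}^*)\big)\ge\frac1{\mu_1}.\label{eq:mu1}
\end{gather}
\end{definition}

Condition \eqref{eq:mu1} is the first of the three conditions in \cite{CC13}, and by \eqref{eq:vand} it forces the rank to be $r$. Condition \eqref{eq:mu0} is the standard incoherence of matrix completion. Neither depends on the amplitudes, and \eqref{eq:mu0} is the weaker of the two.

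\begin{lemma}\label{lem:mu}
$1\le\mu_0\le\mu_1$.
\end{lemma}

\subsection{Theoretical Guarantees}

\begin{theorem}\label{thm:exact}
Let $X$ be fixed with $X_\e$ of rank $r$, and let $\Omega$ be a uniformly random subset of $J$ of size $m$. If
\begin{equation}\label{eq:m}
m\ge c_1\mu_0\cs\,r\log(n/\eta),
\end{equation}
then, with probability at least $1-\eta$, EMaC has $X$ as its only minimizer. The same is true if $\Omega$ consists of $m$ independent uniform draws.
\end{theorem}

Take $\eta=n^{-2}$, as in \cite{CC13}. By Lemma~\ref{lem:mu}, $3c_1\mu_1\cs r\log n$ samples suffice. This removes $\mu_2$, $\mu_3$ and one logarithm from \eqref{eq:old}, and three logarithms from the bounds of \cite{CC14,Ye17}. For 1-D frequencies separated by $4/n$ and balanced $k_1$, $\mu_1$ is bounded by an absolute constant \cite{Moitra15}. In that setting EMaC therefore needs neither the random phases nor the factor $\log r$ of \cite{Tang13}.

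The same number of samples gives stability.

\begin{theorem}\label{thm:noisy}
Let $X$ be as in Theorem~\ref{thm:exact}, and let $\Omega$ be a uniformly random subset whose size $m$ obeys \eqref{eq:m}. With probability at least $1-\eta$, for all $\delta$ and $X^{\mathrm o}$ with $\|\mathcal{P}_\Omega(X^{\mathrm o}-X)\|_\F\le\delta$, every minimizer $\hat X$ of EMaC-Noisy obeys
\[
\frac1n\|\hat X_\e-X_\e\|_\F\le c_2\sqrt{\mu_0r\log(en_1)\log(en_2)\log(n/\eta)}\;\frac{\delta}{\sqrt m}.
\]
\end{theorem}

For balanced $k_s$, the left side is comparable to the root mean square error of the entries of $\hat X_\e$, while $\delta/\sqrt m$ is the noise level per sample. Their ratio thus depends on $n$ only through logarithms. By \eqref{eq:m}, we always have $\|\hat X_\e-X_\e\|_\F=\mathcal{O}(n\log n)\,\delta$. The corresponding factors in \cite{CC13}, \cite{CC14} and \cite{Ye17} have order $n^2/m$, $n^3$ and $n^2$. Ours is smaller than all three once $m\ll n/\log n$.

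\subsection{A Matching Converse}

\begin{theorem}\label{thm:lower}
Let $r=r_1r_2\ge256$ with integers $1\le r_s\le w_s$. Let $\Omega$ be a uniformly random subset of size $m\le n/4$. Consider the signals \eqref{eq:model} with $r$ frequencies and $\mu_1\le4$.
\begin{enumerate}
\item[(a)] For every estimator, one of these signals is recovered with probability at most $\exp(-re^{-16m/r})$.
\item[(b)] If $m\le r\log n/2560$, then one of these signals is the unique minimizer of EMaC with probability at most $n^{-1/16}$.
\end{enumerate}
\end{theorem}

By part (a), every method with failure probability at most $\eta$ needs $m\ge\frac{r}{16}\log\frac{r}{2\eta}$ in this range of $m$. Hence, for bounded $\mu_1$ and $\cs$, Theorem~\ref{thm:exact} is information-theoretically optimal at $\eta=n^{-2}$. Part (b) shows that EMaC needs the factor $\log n$ even at constant confidence. Together they show that the order $r\log(n/\eta)$ is sharp for EMaC at every confidence level.

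\subsection{Recovery without Incoherence}

The parameter $\mu_1$ is unbounded as two frequencies approach each other. A sampling law that does not depend on the signal avoids incoherence altogether.

\begin{theorem}\label{thm:free}
Let $X\in\mathbb{C}^J$ be any fixed array with $X_\e$ of rank $r\ge1$. Let $\Omega$ consist of $m$ independent draws, each equal to $a$ with probability $1/(\Lambda\omega_a)$. If
\[
m\ge c_1\Lambda\,r\log(n/\eta),
\]
then, with probability at least $1-\eta$, EMaC has $X$ as its only minimizer.
\end{theorem}

For balanced $k_s$ and $\eta=n^{-2}$, \eqref{eq:Lambda} turns this into $\mathcal{O}(r\log^2n)$ samples in 1-D and $\mathcal{O}(r\log^3n)$ in 2-D. The frequencies may be arbitrarily close, and the sinusoids may be damped. In 1-D, time samples therefore match the guarantee proved for Gaussian measurements in \cite{CQXY16}.

\section{Structured Matrix Completion}\label{sec:struct}

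The upper bounds use only one feature of the Hankel structure. Let $J$ be any set of $n\ge2$ labels. Call a surjection $\lambda:[p_1]\times[p_2]\to J$ a \emph{Latin pattern} if no label occurs twice in a row or twice in a column. Put $(X_\e)_{ij}=x_{\lambda(i,j)}$ and $\Omega_\e(a)=\lambda^{-1}(a)$. Define $p$, $\cs$, $\omega_a$, $\Lambda$, $\mu_0$ and the two programs as before. Examples are $K$-fold Hankel and Toeplitz matrices for every $K$, with or without wrap-around.

\begin{theorem}\label{thm:general}
Theorems~\ref{thm:exact} and~\ref{thm:free} hold for every Latin pattern and every $X\in\mathbb{C}^J$ with $X_\e$ of rank $r\ge1$. So does Theorem~\ref{thm:noisy}, with the error bound
\begin{equation}\label{eq:gennoise}
\|\hat X_\e-X_\e\|_\F\le c_2\sqrt{\Lambda\,\omega_{\max}\,n\,\mu_0r\log(n/\eta)}\;\frac{\delta}{\sqrt m}.
\end{equation}
\end{theorem}

The constants do not depend on the pattern, and in particular not on $K$. If all labels are distinct, then $\cs=\max(p_1,p_2)$ and we recover the rate of \cite{Hariri26,Yan26}.

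For general Hankel matrices, Theorem~3 of \cite{CC13} bounds only the averages of $P_{ii}$ and $Q_{jj}$ along each skew diagonal. In 1-D this is equivalent to \eqref{eq:mu0} up to a factor of two. Indeed, the first and last skew diagonals have one entry each, and they already control the rest.

\begin{lemma}\label{lem:corner}
Let $X_\e$ be an ordinary Hankel matrix. If the first and last diagonal entries of $P$ and of $Q$ are at most $\xi$, then all diagonal entries of $P$ and $Q$ are at most $2\xi$.
\end{lemma}

\section{Conclusions}\label{sec:concl}

For incoherent frequencies, the sample complexity of EMaC has order $r\log n$, the same as the classical guarantee on the grid. The recovery is stable, and nonuniform sampling makes incoherence unnecessary. We have not determined whether the linear dependence on $\mu_0$ in Theorem~\ref{thm:exact} or the factor $\Lambda$ in Theorem~\ref{thm:free} is necessary, nor whether Lemma~\ref{lem:corner} has a multi-fold analogue.

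\appendix

\section{Proof of Theorems~\ref{thm:exact}, \ref{thm:noisy}, \ref{thm:free} and \ref{thm:general}}

By \eqref{eq:Lambda}, it is enough to prove Theorem~\ref{thm:general}. For a Latin pattern we have $p_1,p_2\le n$ and $\omega_a\le p$, hence $1\le\Lambda\le n$.

Let $\PN Z=(I-P)Z(I-Q)$ and $\PT=\mathcal{I}-\PN$, and let $T$ be the range of $\PT$. Let $\mathcal{P}_aZ$ be the matrix that agrees with $Z$ on $\Omega_\e(a)$ and is zero elsewhere. Let $A_a$ be $\omega_a^{-1/2}$ times the indicator matrix of $\Omega_\e(a)$. The $A_a$ are orthonormal and $\|A_a\|=\omega_a^{-1/2}$. Put $\mathcal{A}_aZ=\langle A_a,Z\rangle A_a$ and $\mathcal{A}^\perp=\mathcal{I}-\sum_a\mathcal{A}_a$. Finally, let $\nu=\mu_0\cs r/n$, so that $P_{ii},Q_{jj}\le\nu$.

Let $a_1,\dots,a_m$ be independent with law $\pi$. We treat two schemes together:
\[
\begin{array}{llll}
\text{uniform:}&\pi_a=1/n,&\mathcal{S}_a=n\mathcal{P}_a,&\kappa=\nu n;\\[2pt]
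\text{weighted:}&\pi_a=1/(\Lambda\omega_a),&\mathcal{S}_a=\mathcal{A}^\perp+\pi_a^{-1}\mathcal{A}_a,&\kappa=2r\Lambda .
\end{array}
\]
In both, $\kappa\ge1$, $\mathcal{S}_a$ is self-adjoint, $\E\mathcal{S}_{a_1}=\mathcal{I}$, and $\mathcal{S}_a(M_\e)=0$ whenever $M_a=0$. To obtain a uniformly random subset $\Omega$ of size $m$, we enlarge $\{a_1,\dots,a_m\}$ by uniformly chosen new labels. So in every model we may assume that all $a_t$ lie in $\Omega$. Set
\[
\ell=\lceil\log(n/\eta)\rceil\ge2,\qquad\rho=200\sqrt{\kappa\ell/m},
\]
and take $c_1$ so large that $m\ge4\cdot10^6\kappa\ell$. Then $\rho\le1/10$.

\subsection{Duality}

\begin{lemma}\label{lem:dual}
Suppose that a seminorm $\|\cdot\|_\Omega$ and a matrix $Y$ satisfy
\begin{gather}
\|Z\|_\Omega\ge\tfrac12\|Z\|_\F\ \text{ for all } Z\in T,\qquad \|G\|_\Omega\le\sqrt{3\Lambda}\,\|G\|_*\ \text{ for all } G,\label{eq:semi}\\
\|\PN Y\|\le\tfrac14,\qquad\|\PT Y-UV^*\|_\F\le\frac1{8\sqrt{3\Lambda}}.\label{eq:cert}
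\end{gather}
Then every $H$ with $\|X_\e+H\|_*\le\|X_\e\|_*$ obeys $\|H\|_\F\le9\sqrt\Lambda\,|\langle Y,H\rangle|+4\|H\|_\Omega$.
\end{lemma}

\begin{proof}
Put $h=\|\PN H\|_*$. By \eqref{eq:semi},
\begin{equation}\label{eq:HT}
\|\PT H\|_\F\le2\|H\|_\Omega+2\sqrt{3\Lambda}\,h .
\end{equation}
The subgradient inequality $\|X_\e+H\|_*\ge\|X_\e\|_*+\operatorname{Re}\langle UV^*,H\rangle+h$ and \eqref{eq:cert} give
\[
h\le|\langle UV^*,H\rangle|\le|\langle Y,H\rangle|+\frac h4+\frac{\|\PT H\|_\F}{8\sqrt{3\Lambda}}
\le|\langle Y,H\rangle|+\frac h2+\frac{\|H\|_\Omega}{4\sqrt{3\Lambda}} .
\]
Solve for $h$, and use $\|H\|_\F\le\|\PT H\|_\F+h$ with \eqref{eq:HT} and $\Lambda\ge1$.
\end{proof}

Our seminorm ignores the shortest skew diagonals. Let $J_0=\{a:1/\omega_a>4\nu\Lambda\}$ in the uniform scheme, and $J_0=\emptyset$ in the weighted scheme. Define
\[
\|G\|_\Omega^2=\|\mathcal{A}^\perp G\|_\F^2+\frac1m\sum_{t:\,a_t\notin J_0}\frac{|\langle A_{a_t},G\rangle|^2}{\pi_{a_t}} .
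\]

\begin{lemma}\label{lem:semi}
This seminorm satisfies \eqref{eq:semi} with probability at least $1-2e^{-2\ell}$.
\end{lemma}

\subsection{The Dual Certificate}

The main estimate concerns one batch of samples. For a real random variable $\zeta$, write $\|\zeta\|_{L_q}=(\E|\zeta|^q)^{1/q}$.

\begin{lemma}\label{lem:batch}
Let $q$ be a positive multiple of $4$. There is a norm $\Psi$ on $T$ with $\Psi(UV^*)\le n^{1/q}$ and the following property. If $\theta=\sqrt{q\kappa/b}\le1$ and $\mathcal{R}=b^{-1}\sum_{t=1}^b(\mathcal{I}-\mathcal{S}_{a_t})$, then for every fixed $Z\in T$,
\[
\big\|\Psi(\PT\mathcal{R}Z)\big\|_{L_q}\le17\theta\,\Psi(Z),\qquad
\big\|\,\|\mathcal{R}Z\|_q\big\|_{L_q}\le4\theta\,\Psi(Z).
\]
\end{lemma}

Lemmas~\ref{lem:semi} and~\ref{lem:batch} are proved in Appendix~\ref{app:lemmas}. We now apply the construction of \cite{Yan26} to the operators $\mathcal{S}_a$. Let $\Av_\sigma$ denote the average over all permutations $\sigma$ of $\{1,\dots,m\}$. Put $W_0=UV^*$ and
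\[
W_k=\Av_\sigma\,(\mathcal{I}-\mathcal{S}_{a_{\sigma(k)}})\PT\cdots(\mathcal{I}-\mathcal{S}_{a_{\sigma(1)}})\PT(UV^*),\qquad
Y=\sum_{k=1}^\ell(\PT W_{k-1}-W_k).
\]
Each $\PT W_{k-1}-W_k$ is an average of matrices of the form $\mathcal{S}_{a_t}Z$. Hence $Y$ lies in the sum of the ranges of the $\mathcal{S}_{a_t}$. Moreover,
\begin{equation}\label{eq:tele}
\PT Y=UV^*-\PT W_\ell,\qquad\PN Y=-\sum_{k=1}^\ell\PN W_k .
\end{equation}

Fix $1\le k\le\ell$, and let $b=\lfloor m/k\rfloor\ge m/(2k)$ and $q=4\lceil\ell/k\rceil$. Then $4\ell\le kq\le8\ell$, so $\theta\le4\sqrt{\kappa\ell/m}$ and $17\theta\le\rho/e$. For $j\le k$, let $\mathcal{R}^\sigma_j$ be the average of $\mathcal{I}-\mathcal{S}_{a_{\sigma(t)}}$ over $(j-1)b<t\le jb$. Then
\[
W_k=\Av_\sigma\,\mathcal{R}_k^\sigma\PT\cdots\mathcal{R}_1^\sigma\PT(UV^*).
\]
Indeed, each of the $b^k$ products in the expansion uses $k$ distinct values of $t$, and so averages to $W_k$. For fixed $\sigma$, the $\mathcal{R}_j^\sigma$ are independent copies of $\mathcal{R}$. Apply Lemma~\ref{lem:batch} conditionally to each of them, using its first bound for $j<k$ and its second for $j=k$. Minkowski's inequality over $\sigma$ then gives
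\[
\big\|\,\|W_k\|_q\big\|_{L_q}\le(\rho/e)^kn^{1/q}.
\]
By Markov's inequality, $\mathbb{P}(\|W_k\|>\rho^k)\le ne^{-kq}\le ne^{-4\ell}$. Therefore
\begin{equation}\label{eq:Wk}
\|W_k\|\le\rho^k\qquad(1\le k\le\ell)
\end{equation}
except with probability $\ell ne^{-4\ell}\le e^{-2\ell}$. On this event, \eqref{eq:tele} gives $\|\PN Y\|\le1/9$ and
\[
8\sqrt{3\Lambda}\,\|\PT Y-UV^*\|_\F\le8\sqrt3\,n\,10^{-\ell}\le8\sqrt3\,\eta\,(e/10)^\ell<1 .
\]
So \eqref{eq:cert} holds.

\subsection{Exact and Stable Recovery}

Assume \eqref{eq:semi} and \eqref{eq:Wk}. Let $\hat X$ minimize EMaC and put $H=\hat X_\e-X_\e$. Then $\|H\|_\Omega=0$. Also $\mathcal{S}_{a_t}H=0$ for all $t$, so $\langle Y,H\rangle=0$. Lemma~\ref{lem:dual} gives $H=0$, in either scheme.

Now let $\hat X$ minimize EMaC-Noisy. Here the scheme is uniform and $m\le n$. Since $X$ is feasible, Lemma~\ref{lem:dual} applies to $H=\hat X_\e-X_\e$. The restriction of $H$ to the observed skew diagonals has Frobenius norm at most $\Delta=2\sqrt{\omega_{\max}}\,\delta$, and $Y$ is supported on them. We have $\rho\sqrt p=200\sqrt{\mu_0rn\ell/m}\ge200\sqrt r$. So \eqref{eq:tele} and \eqref{eq:Wk} give
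\[
\|Y\|_\F\le\sqrt r+\sqrt p\,\Big(\rho^\ell+\sum_{k\ge1}\rho^k\Big)\le3\rho\sqrt p,
\qquad|\langle Y,H\rangle|\le600\sqrt{\mu_0rn\ell/m}\;\Delta .
\]
The probability that some label is drawn at least $8\ell$ times is at most $n\binom m{8\ell}n^{-8\ell}\le n/(8\ell)!\le e^{-2\ell}$. Outside that event, $\|H\|_\Omega\le\sqrt{8\ell n/m}\,\Delta$, because $\mathcal{A}^\perp H=0$. Lemma~\ref{lem:dual} now yields \eqref{eq:gennoise}.

In all cases the failure probability is at most $4e^{-2\ell}\le4\eta^2/n^2\le\eta$. \qed

\section{Proof of Lemmas~\ref{lem:semi} and~\ref{lem:batch}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:semi}}

Let $Z\in T$, and decompose it orthogonally as $Z=PZ+(I-P)ZQ$. We have $|(PZ)_{ij}|^2\le\nu\|PZe_j\|^2$, and $\Omega_\e(a)$ meets each column at most once. Hence $\|\mathcal{P}_a(PZ)\|_\F^2\le\nu\|PZ\|_\F^2$. The second part of $Z$ is handled by rows in the same way. Also, $Z$ has rank at most $2r$. We obtain the two bounds
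\begin{equation}\label{eq:coef}
|\langle A_a,Z\rangle|^2\le\|\mathcal{P}_aZ\|_\F^2\le2\nu\|Z\|_\F^2,\qquad
|\langle A_a,Z\rangle|^2\le\frac{\|Z\|_*^2}{\omega_a}\le\frac{2r}{\omega_a}\|Z\|_\F^2 .
\end{equation}
Thus, in both schemes, $\|\cdot\|_\Omega^2$ is a sum of $m$ independent positive semidefinite forms on $T$, each of norm at most $(1+2\kappa)/m\le3\kappa/m$. Since $|J_0|\le1/(4\nu)$, its mean is at least $(1-2\nu|J_0|)\|Z\|_\F^2\ge\frac12\|Z\|_\F^2$.

We use the matrix Chernoff bound \cite[Cor.~5.2 and Rem.~5.3]{Tropp12}. If independent positive semidefinite $d\times d$ matrices have norm at most $R$, and the mean of their sum has least eigenvalue $\mu$, then the sum has least eigenvalue at most $\mu/2$ with probability at most $de^{-\mu/(8R)}$. Hence the first part of \eqref{eq:semi} fails with probability at most $n^2e^{-m/(48\kappa)}\le e^{-2\ell}$.

For the second part, let $\zeta_t=\mathbf 1\{a_t\notin J_0\}/(\pi_{a_t}\omega_{a_t})$. Then $\|G\|_\Omega^2\le(1+m^{-1}\sum_t\zeta_t)\|G\|_*^2$ for all $G$. In both schemes $0\le\zeta_t\le4\kappa\Lambda$ and $\E\zeta_t\le\Lambda$. By the scalar Chernoff bound, $m^{-1}\sum_t\zeta_t\le2\Lambda$ except with probability $e^{-m/(12\kappa)}\le e^{-2\ell}$. \qed

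\subsection{Two Inequalities}

The matrix Rosenthal inequality \cite[Cor.~7.4]{MJCFT} implies that, for independent centered Hermitian matrices $Y_t$ and $q$ a positive multiple of $4$,
\[
\Big(\E\Big\|\sum_tY_t\Big\|_q^q\Big)^{1/q}\le\sqrt q\,\Big\|\sum_t\E Y_t^2\Big\|_{q/2}^{1/2}+q\Big(\sum_t\E\|Y_t\|_q^q\Big)^{1/q}.
\]
Let $F^{(1)},\dots,F^{(b)}$ be independent copies of a bounded rectangular random matrix $F$, and put
\[
v^2=\max\big(\|\E FF^*\|_{q/2},\|\E F^*F\|_{q/2}\big),\qquad\tau^q=\E\|F\|_q^q .
\]
Apply the inequality to the Hermitian dilations of $(F^{(t)}-\E F)/b$. Centering decreases the two second moments in the semidefinite order and at most doubles $\tau$. The factors $2^{1/q}$ from the dilation cancel. With $\theta^2=q\kappa/b\le1$ we get
\begin{equation}\label{eq:ros}
\Big(\E\Big\|\frac1b\sum_tF^{(t)}-\E F\Big\|_q^q\Big)^{1/q}\le\sqrt{\frac qb}\,v+2q\,b^{1/q-1}\tau\le\theta\big(\kappa^{-1/2}v+3\kappa^{1/q-1}\tau\big),
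\end{equation}
because $2q(\kappa/b)^{1-1/q}=2q^{1/q}\theta^{2-2/q}\le3\theta$. If $F$ is a vector, then $v^2\le\E\|F\|^2$.

Next, for $B\succeq0$, $s\ge1$ and any vector $u$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
(u^*Bu)^s\le\|u\|^{2s-2}\,u^*B^su .
\end{equation}
Suppose that $B$ is also diagonal, and that $0\preceq K\preceq I$ has diagonal entries at most $\nu$. Apply \eqref{eq:jensen} to $u=K^{1/2}z$, with $z$ running over an orthonormal eigenbasis of $K^{1/2}BK^{1/2}$, and sum. This gives
\begin{equation}\label{eq:trace}
\tr(B^{1/2}KB^{1/2})^s=\tr(K^{1/2}BK^{1/2})^s\le\tr(KB^s)\le\nu\tr B^s .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:batch} for the Uniform Scheme}

Define
\[
\|Z\|_\row^q=\sum_i\|e_i^*Z\|^q,\qquad\|Z\|_\col^q=\sum_j\|Ze_j\|^q,\qquad\|Z\|_\ent^q=\sum_{i,j}|Z_{ij}|^q,
\]
and
\begin{align*}
\Psi(Z)&=\max\big(\nu^{-1/2}\|Z\|_\row,\ \nu^{-1/2}\|Z\|_\col,\ \nu^{1/q-1}\|Z\|_\ent\big),\\
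\Phi(W)&=\max\big(\nu^{-1/q}\|PW\|_q,\ \nu^{-1/q}\|WQ\|_q,\ \nu^{-1/2}\|WQ\|_\row,\ \nu^{-1/2}\|PW\|_\col\big).
\end{align*}
Each estimate below has a mirror image, obtained by taking adjoints.

\paragraph{Step 1: deterministic bounds.}
For every matrix $W$,
\begin{equation}\label{eq:det}
\|PW\|_\row\le\nu^{1/2-1/q}\|PW\|_q,\qquad\|WQ\|_\ent\le\nu^{1/2-1/q}\|WQ\|_\row .
\end{equation}
The first bound is \eqref{eq:jensen} with $u=Pe_i$, $B=PWW^*P$ and $s=q/2$, summed over $i$. The second follows by applying $|(WQ)_{ij}|\le\sqrt\nu\,\|e_i^*WQ\|$ to $q-2$ of the $q$ factors.

Since $\PT W=PW(I-Q)+WQ$, we get
\[
\|\PT W\|_\row\le\|PW\|_\row+\|WQ\|_\row\le2\nu^{1/2}\Phi(W),
\]
and likewise for columns. Also $\PT W=PW+WQ-PWQ$. By \eqref{eq:det}, its mirror image and $\|PWQ\|_\row\le\|PW\|_\row$, each of these three terms has entry norm at most $\nu^{1-1/q}\Phi(W)$. Hence
\begin{equation}\label{eq:PsiPhi}
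\Psi(\PT W)\le3\Phi(W).
\end{equation}
The rows and columns of $UV^*$ have length at most $\sqrt\nu$, and there are at most $n$ of each. Together with \eqref{eq:det}, this gives $\Psi(UV^*)\le n^{1/q}$.

\paragraph{Step 2: the Schatten norm.}
Put $W=\mathcal{R}Z$ and $Z_a=\mathcal{P}_aZ$. We use \eqref{eq:ros} with $F=nF_{a_1}$, for three deterministic families $(F_a)_{a\in J}$. Since $\kappa=\nu n$, its right side equals
\begin{equation}\label{eq:ros2}
\theta\big(\nu^{-1/2}v_0+3\nu^{1/q-1}\tau_0\big),
\end{equation}
where $v_0^2=\max(\|\sum_aF_aF_a^*\|_{q/2},\|\sum_aF_a^*F_a\|_{q/2})$ and $\tau_0^q=\sum_a\|F_a\|_q^q$.

First take $F_a=Z_a$. By the Latin property, $Z_aZ_a^*$ and $Z_a^*Z_a$ are diagonal, and the nonzero singular values of $Z_a$ are the moduli of its nonzero entries. Thus
\[
B_1:=\sum_aZ_aZ_a^*=\mathrm{diag}\big(\|e_i^*Z\|^2\big),\qquad B_2:=\sum_aZ_a^*Z_a=\mathrm{diag}\big(\|Ze_j\|^2\big).
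\]
So $v_0=\max(\|Z\|_\row,\|Z\|_\col)$ and $\tau_0=\|Z\|_\ent$. Now \eqref{eq:ros2} gives $\big\|\,\|W\|_q\big\|_{L_q}\le4\theta\Psi(Z)$, which is the second claim of the lemma.

\paragraph{Step 3: the projected Schatten norms.}
Take $F_a=PZ_a$. By \eqref{eq:trace} with $K=P$,
\[
\tr\Big(\sum_aF_aF_a^*\Big)^{q/2}=\tr(PB_1P)^{q/2}\le\nu\|Z\|_\row^q,\qquad\|F_a\|_q^q\le\nu\|Z_a\|_q^q .
\]
The other variance, $C=\sum_aZ_a^*PZ_a$, need not be diagonal, because one sample couples many columns. However, $0\preceq C\preceq B_2$. Also, each column of $Z_a$ has at most one nonzero entry, so
\[
C_{jj}=\sum_i|Z_{ij}|^2P_{ii}\le\nu(B_2)_{jj}.
\]
Let $K=B_2^{-1/2}CB_2^{-1/2}$, with pseudo-inverses. Then $0\preceq K\preceq I$, $K_{jj}\le\nu$ and $C=B_2^{1/2}KB_2^{1/2}$. By \eqref{eq:trace}, $\tr C^{q/2}\le\nu\|Z\|_\col^q$. Hence both $v_0$ and $\tau_0$ gain a factor $\nu^{1/q}$ over Step~2, and
\[
\big\|\,\|PW\|_q\big\|_{L_q}\le4\theta\nu^{1/q}\Psi(Z).
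\]
The same bound holds for $WQ$.

\paragraph{Step 4: the projected rows and columns.}
Fix $i$ and take $F_a=e_i^*Z_aQ$. This vector equals $Z_{ij}e_j^*Q$ if $\lambda(i,j)=a$ for some $j$, and is zero otherwise. So $v_0\le\sqrt\nu\,\|e_i^*Z\|$ and $\tau_0^q\le\nu^{q/2}\sum_j|Z_{ij}|^q$. By \eqref{eq:ros2},
\[
\big\|\,\|e_i^*WQ\|\,\big\|_{L_q}\le\theta\sqrt\nu\,\Big(\nu^{-1/2}\|e_i^*Z\|+3\nu^{1/q-1}\Big(\sum_j|Z_{ij}|^q\Big)^{1/q}\Big).
\]
Taking the $\ell_q$ norm over $i$ gives $\big\|\,\|WQ\|_\row\big\|_{L_q}\le4\theta\sqrt\nu\,\Psi(Z)$. The same bound holds for $\|PW\|_\col$.

Steps 3 and 4 show that $\E\Phi(W)^q\le4(4\theta\Psi(Z))^q$. The first claim of the lemma now follows from \eqref{eq:PsiPhi}, since $12\cdot4^{1/q}\le12\sqrt2<17$. \qed

\subsection{Proof of Lemma~\ref{lem:batch} for the Weighted Scheme}

Put $\psi=\|Z\|_\F/\sqrt{2r}$ and $\Psi(Z)=n^{1/q}\psi$. Then $\Psi(UV^*)\le n^{1/q}$. Let $F=\pi_a^{-1}\mathcal{A}_aZ$ with $a$ drawn from $\pi$. Then $\mathcal{R}Z=\E F-b^{-1}\sum_tF^{(t)}$ and $\|F\|=\Lambda\sqrt{\omega_a}\,|\langle A_a,Z\rangle|$. By the second bound in \eqref{eq:coef} and Bessel's inequality,
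\[
\|F\|\le\kappa\psi,\qquad\E\|F\|^2\le\Lambda\|Z\|_\F^2=\kappa\psi^2,\qquad\text{hence}\qquad\E\|F\|^q\le\kappa^{q-1}\psi^q .
\]
So $v\le n^{1/q}\kappa^{1/2}\psi$ and $\tau\le n^{1/q}\kappa^{1-1/q}\psi$, and \eqref{eq:ros} gives the second claim.

Next, $\|\PT F\|_\F^2=\|PF\|_\F^2+\|(I-P)FQ\|_\F^2\le2r\|F\|^2$. Regard $\PT F/\sqrt{2r}$ as a vector. For this vector, $v\le\kappa^{1/2}\psi$ and $\tau\le\kappa^{1-1/q}\psi$. So \eqref{eq:ros} gives the first claim, with $4$ in place of $17$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

We use signals whose frequencies are the $r$ points $(l_1/r_1,l_2/r_2)$ with $0\le l_s<r_s$. They have period $r_s$ in coordinate $s$. For $u\in\mathbb{C}^r$, the function $\sqrt{p_1}E_{\mathrm L}u$ has energy $r\|u\|^2$ on each period cell. The row index set contains $\lfloor k_1/r_1\rfloor\lfloor k_2/r_2\rfloor\ge p_1/(4r)$ disjoint cells, so $\|E_{\mathrm L}u\|^2\ge\|u\|^2/4$. The same holds for $E_{\mathrm R}^*$. Hence $\mu_1\le4$.

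\subsection{Part (a)}

Each of the $r$ residue classes modulo $(r_1,r_2)$ has $h\le4n/r\le n/2$ points in $J$. The set $\Omega$ misses it with probability
\[
\prod_{i=0}^{h-1}\Big(1-\frac m{n-i}\Big)\ge\Big(1-\frac{2m}n\Big)^{h}\ge e^{-16m/r}.
\]
The membership indicators of a uniform subset of fixed size are negatively associated \cite{JP83}. In particular, increasing events that depend on disjoint sets of indicators occur together with probability at most the product of their probabilities. So $\Omega$ meets all classes with probability at most $\exp(-re^{-16m/r})$.

Give $X$ independent complex Gaussian values on the $r$ classes. Almost surely all its amplitudes are nonzero. If a class is missed, any estimator finds the value on it with probability zero. Thus the average success probability is at most $\exp(-re^{-16m/r})$, and some fixed signal obeys the same bound.

\subsection{Part (b)}

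If $r>n^{1/4}$, then $re^{-16m/r}\ge n^{1/5}$ and part (a) suffices. So let $r\le n^{1/4}$. We exhibit one signal and, with high probability, a feasible point of smaller nuclear norm.

\paragraph{The signal.}
Put $\epsilon=8/\sqrt r\le1/2$, and take the chirp \cite{Chu72}
\[
x_{(t_1,t_2)}=\epsilon\prod_{s=1}^2\exp\big(\pi\mathrm{i}\,t_s(t_s+r_s)/r_s\big).
\]
It is periodic, and its periodic autocorrelation vanishes at all nonzero shifts. Hence all $r$ amplitudes have modulus $\epsilon/\sqrt r=8/r$. By \eqref{eq:vand} and $\mu_1\le4$,
\begin{equation}\label{eq:big}
\|X_\e\|_*\ge r\,\sigma_r(X_\e)\ge2\sqrt{p_1p_2}.
\end{equation}

\paragraph{The competitor.}
Identify $J$ with $\mathbb{Z}_{n_1}\times\mathbb{Z}_{n_2}$, and write $[f]=n^{-1}\sum_af(a)$. The enhanced form of a character $\chi$ has rank one and nuclear norm $\sqrt{p_1p_2}$. Let $\mathcal{G}$ be the set of characters with $|[\bar x\chi]|^2\le2\epsilon^2/n$. By Parseval's identity, $|\mathcal{G}|\ge n/2$. Let $\Av$ denote the average over $\mathcal{G}$. The map $\chi\mapsto\chi^2$ is at most four-to-one, so Parseval's identity and Cauchy--Schwarz give
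\begin{equation}\label{eq:pars}
\Av_\chi|[f\chi^j]|\le3n^{-1/2}\max_a|f(a)|\qquad\text{for all $f$ and }j\in\{-1,1,2\}.
\end{equation}
Let $a_1,\dots,a_m\in\Omega$ be independent uniform draws, coupled to $\Omega$ as in Appendix~A. Define
\[
g_\chi=\bar x\chi+x\bar\chi,\qquad L_\chi=\prod_{t=1}^m\big(1+g_\chi(a_t)\big),\qquad L=\Av_\chi L_\chi,\qquad y=\Av_\chi L_\chi\,\chi .
\]
Since $|g_\chi|\le2\epsilon\le1$, the Riesz products $L_\chi$ are nonnegative. Therefore $\|y_\e\|_*\le L\sqrt{p_1p_2}$. We will show that $L$ is close to $1$ and that $y$ is close to $Lx$ on the samples.

\paragraph{Second moments.}
Put
\[
\phi_\chi=(1+g_\chi)(\chi-x)=(1-\epsilon^2)\chi+\bar x\chi^2-x^2\bar\chi,
\]
so that $|\phi_\chi|\le3/2$. For $\chi,\chi'\in\mathcal{G}$, put $\alpha=[\phi_\chi\overline{\phi_{\chi'}}]$ and $\beta=[(1+g_\chi)(1+g_{\chi'})]$. By the definition of $\mathcal{G}$ and $n\ge r$,
\[
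|[g_\chi]|\le2\sqrt2\,\epsilon\,n^{-1/2}\le\min\big(\sqrt{2/n},\ \epsilon^2/2\big).
\]
Also $|[g_\chi g_{\chi'}]|\le4\epsilon^2$, and $\Av_\chi|[g_\chi g_{\chi'}]|\le3n^{-1/2}$ by \eqref{eq:pars}. Applying \eqref{eq:pars} to the three terms of $\phi_\chi$ as well, we obtain
\[
0\le\beta\le1+5\epsilon^2,\qquad\Av_{\chi,\chi'}|\beta-1|\le6n^{-1/2},\qquad\Av_{\chi,\chi'}|\alpha|\le7n^{-1/2}.
\]
Let $\gamma=mn^{-1/2}e^{5\epsilon^2m}$. We use independence of the draws, and $|u^m-1|\le m|u-1|\max(1,u)^m$ for $u\ge0$. This gives
\begin{align*}
\E(L-1)^2&=\Av_{\chi,\chi'}(\beta^m-1)-2\Av_\chi\big((1+[g_\chi])^m-1\big)\le9\gamma,\\
\E\sum_{t=1}^m|y(a_t)-Lx_{a_t}|^2&=m\Av_{\chi,\chi'}\alpha\beta^{m-1}\le7\gamma .
\end{align*}
Our assumptions give $5\epsilon^2m=320m/r\le\frac18\log n$, and so $\gamma\le n^{-1/8}\log n/2560\le n^{-1/16}/160$.

\paragraph{Conclusion.}
The draws are distinct, and hence exhaust $\Omega$, except with probability $m^2/n\le\gamma$. Let $z$ equal $y-Lx$ on $\Omega$ and zero elsewhere. By Markov's inequality, $L\ge1/2$ and $\|z\|_\F<1/2$ except with probability $(1+36+28)\gamma\le n^{-1/16}$.

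On this event, $M=(y-z)/L$ agrees with $X$ on $\Omega$. By Cauchy--Schwarz and Parseval's identity, the coefficients of $z$ in the basis of characters have $\ell_1$ norm at most $\|z\|_\F$. Hence
\[
\|M_\e\|_*\le\sqrt{p_1p_2}\,\big(1+\|z\|_\F/L\big)<2\sqrt{p_1p_2}.
\]
By \eqref{eq:big}, $X$ is not a minimizer of EMaC. \qed

\section{Proof of Lemmas~\ref{lem:mu} and~\ref{lem:corner}}

\paragraph{Lemma~\ref{lem:mu}.}
The right side of \eqref{eq:mu0} equals $\mu_0r/p$. Since $\tr P=\tr Q=r$, we have $\mu_0\ge1$. Next, $P=E_{\mathrm L}(E_{\mathrm L}^*E_{\mathrm L})^{-1}E_{\mathrm L}^*$, and each row of $E_{\mathrm L}$ has squared length $r/p_1$. So $P_{ii}\le\mu_1r/p$. The same argument applies to $Q$. \qed

\paragraph{Lemma~\ref{lem:corner}.}
We may assume $\xi<1$ and $X_\e\ne0$. Index the rows by $0,\dots,l$. If $Q_{jj}<1$, then $(I-Q)e_j$ is a kernel vector of $X_\e$ whose $j$th coordinate is nonzero. So deleting either the first or the last column preserves the column space.

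Deleting the last row and first column of a Hankel matrix gives the same matrix as deleting its first row and last column. Consequently, $U$ without its last row and $U$ without its first row have the same range. Compute the $i$th diagonal entry of the orthogonal projection onto this range in both ways, using the Sherman--Morrison formula:
\[
P_{ii}+\frac{|P_{il}|^2}{1-P_{ll}}=P_{i+1,i+1}+\frac{|P_{i+1,0}|^2}{1-P_{00}}\qquad(0\le i<l).
\]
Hence $P_{i+1,i+1}-P_{ii}\le|P_{il}|^2/(1-P_{ll})$. Since $\sum_{i<l}|P_{il}|^2=P_{ll}(1-P_{ll})$, summing gives $P_{ii}\le P_{00}+P_{ll}\le2\xi$. For $Q$, apply this to the Hankel matrix $X_\e^*$. \qed

\end{document}
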